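\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\title{Planar digraphs of digirth four are 2-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\DEF}[1]{{\em #1\/}}

\begin{document}

\maketitle

\begin{abstract}
According to a conjecture of Neumann-Lara and \v{S}krekovski, every oriented planar graph is 2-colorable. This is known for digirth at least four, and its list version is known for digirth at least five. We prove the list version for digirth at least four. Directed triangles may also be present, provided that three vertices of one face meet all of them; this extension is new even for ordinary colorings. Both results come from a theorem on undirected graphs: every planar graph can be colored from lists of size two so that each color class induces a chordal graph.
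\end{abstract}

\section{Introduction}

All digraphs in this paper are orientations of finite simple graphs. A \DEF{$k$-coloring} of a digraph gives each vertex one of $k$ colors so that no directed cycle is monochromatic. A digraph that has such a coloring is \DEF{$k$-colorable}. This notion is due to Neumann-Lara \cite{N1982}, as is the following conjecture \cite{N}, which was also made by \v{S}krekovski (see \cite{BFJKM}).

\begin{conjecture}
\label{conj:planar}
Every oriented planar graph is $2$-colorable.
\end{conjecture}

In the list version, each vertex $v$ has its own set $L(v)$ of colors, and an \DEF{$L$-coloring} must give $v$ a color from $L(v)$. A digraph is \DEF{$2$-choosable} if it has an $L$-coloring without monochromatic directed cycles whenever all lists have size two. Bensmail, Harutyunyan and Le \cite{BHL} asked whether some oriented planar graph fails to be 2-choosable.

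The \DEF{digirth} of a digraph is the minimum length of a directed cycle in it. Harutyunyan and Mohar \cite{HM} proved that planar digraphs of digirth at least five are 2-choosable. For ordinary colorings, Li and Mohar \cite{LM} lowered the bound to four, and more generally they verified Conjecture \ref{conj:planar} when one vertex lies on all directed triangles. They color the two sides of a Tutte cycle in the dual graph, an argument that does not take lists into account. To our knowledge, the bound in \cite{HM} has remained the best one for lists. We improve it as follows.

\begin{theorem}
\label{thm:main}
Every planar digraph of digirth at least four is $2$-choosable.
\end{theorem}

This is a special case of the next theorem. It contains the results of both \cite{HM} and \cite{LM}, and it goes beyond the latter even when all lists are equal.

\begin{theorem}
\label{thm:three}
Let $D$ be an oriented plane graph, and let $Z$ be a set of at most three vertices that are pairwise adjacent or lie on a common face. If every directed triangle of $D$ meets $Z$, then $D$ is $2$-choosable.
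\end{theorem}

A shortest monochromatic directed cycle has no chords, so it is enough to control induced cycles. A \DEF{hole} is an induced cycle of length at least four, and a graph without holes is \DEF{chordal}. We shall prove a statement in which no orientation appears.

\begin{theorem}
\label{thm:chordal}
Let $Z$ be a triangle in a planar graph $G$, and let every vertex outside $Z$ have a list of two colors. Then every coloring of $Z$ that uses at least two colors extends to a coloring of $G$ from these lists such that each color class induces a chordal graph and no monochromatic cycle meets $Z$.
\end{theorem}

The closest undirected results are two theorems of Thomassen. He showed that a planar graph can be colored with two colors so that all monochromatic cycles are triangles \cite{T1995} (see also Knauer, Rambaud and Ueckerdt \cite{KRU}), and that it can be colored from lists of size two with no monochromatic triangle \cite{T2008}. Our proof uses neither of them.

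We use discharging and take two ideas from \cite{HM}: the cycles that prevent a vertex from being colored cannot cross, and the uncolored vertex can be exchanged with a neighbor. The main difference is that we modify the graph before applying induction, by adding edges, inserting a vertex with a new list, or identifying two vertices. Section 2 finds an unavoidable set of configurations, and Section 3 shows that they are reducible. Conjecture \ref{conj:planar} itself is not settled here.

\section{Unavoidable configurations}

No colors are involved in this section. A plane graph $G$ with at least four vertices is \DEF{saturated} if it is 2-connected, its outer face is bounded by a triangle $Z$, and every face is bounded either by a triangle or by a hole of length four that is disjoint from $Z$. We fix such a graph, and we also write $Z$ for the vertex set of the outer triangle. A \DEF{$k$-vertex} has degree $k$, and a \DEF{$k$-face} has length $k$. A 3-face is \DEF{plain} if it has no vertex in $Z$.

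The \DEF{weight} of a cycle $K$ is $|V(K)|+|V(K)\cap Z|$, and $K$ is \DEF{light} if its weight is at most five. Consider the induced cycles that have a vertex in their interior and are either light or equal to $Z$. The triangle $Z$ is one of them. Let $C$ be such a cycle whose interior is minimal under inclusion. The vertices in the interior of $C$ are called \DEF{inner}, and $H$ denotes the subgraph induced by them and $V(C)$. All edges of $H$ lie on $C$ or inside it. Note the following property.
\begin{itemize}
\item[$(*)$] Any two non-adjacent vertices of $C$ have a common neighbor in $C-Z$.
\end{itemize}
Indeed, if $C$ is not a triangle, then it is a 4-cycle with at most one vertex in $Z$ or a 5-cycle with none.

\begin{lemma}
\label{lem:empty}
If a light cycle $K$ of $H$ misses a vertex of $C$, then no vertex lies inside $K$.
\end{lemma}

\begin{proof}
Let $K$ be a shortest counterexample. A chord of $K$ would give two shorter light cycles of $H$, and a vertex inside $K$ would be inside one of them. So $K$ is induced, contrary to the choice of $C$.
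\end{proof}

\begin{lemma}
\label{lem:2path}
Suppose that there are at least two inner vertices, and let $p,q$ be neighbors of an inner vertex $v$.

{\rm (a)} If $p$ and $q$ lie on $C$, then they are adjacent.

{\rm (b)} If $p$ and $q$ are not consecutive around $v$, then they are not adjacent. If in addition $p,q\notin Z$ and $b\ne v$ is a common neighbor of $p$ and $q$, then $vpb$ and $vbq$ are faces.
\end{lemma}

\begin{proof}
(a) Otherwise $C$ is light, and the path $pvq$ forms a light cycle with each of the two arcs of $C$ between $p$ and $q$. Lemma \ref{lem:empty} applies to both cycles, so $v$ is the only inner vertex.

(b) A triangle $vpq$ would be light and would have neighbors of $v$ on both sides, contrary to Lemma \ref{lem:empty}. By (a), one of $p,q$ is therefore inner, so $b\in V(H)$. The cycle $vpbq$ is light, and it misses a vertex of $C$ because $p$ and $q$ are not adjacent. Hence it has no vertex inside. Some edge at $v$ lies inside it, and this edge can only be $vb$.
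\end{proof}

\begin{lemma}
\label{lem:3path}
Let $P=pvuq$ be a path in which $v$ and $u$ are inner and $\{p,q\}\not\subseteq Z$. Suppose that on each side of $P$ some edge joins $v$ or $u$ to a vertex not on $P$.

{\rm (a)} The vertices $p$ and $q$ are not adjacent.

{\rm (b)} Suppose that $p,q\notin Z$ have a common neighbor outside $Z\cup\{u,v\}$. Then they have such a neighbor in $H$. For every such neighbor $b\in V(H)$, there is a side of $P$ on which all edges leaving $v$ or $u$ end in $\{p,q,b\}$.
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{lem:empty} to $P+pq$. If $p$ and $q$ have a common neighbor outside $H$, then both lie on $C$, and $(*)$ provides one in $H-Z$. The cycle $pvuqb$ is light, and by (a) it misses a vertex of $C$. Lemma \ref{lem:empty} now gives (b).
\end{proof}

A \DEF{relay} is an inner 5-vertex that has no neighbor in $Z$ and lies on exactly two 4-faces. Charge will travel around 4-faces along \DEF{arrows}. Let $vu$ be an edge of a 4-face $F$. We draw an arrow $v\to u$ in $F$ in each of the following situations, the second being applied recursively.
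\begin{itemize}
\item[(A1)] The vertex $v$ is an inner 4-vertex that lies on a plain 3-face and has at most one neighbor in $Z$, and the other face containing $vu$ is a 3-face.
\item[(A2)] The vertex $v$ is a relay, and an arrow in $F$ enters $v$ along the other edge of $F$ at $v$.
\end{itemize}
Thus the arrows form chains, each starting with an arrow of type (A1) and continuing around one face for as long as it meets relays. Our configurations are the following.
\begin{itemize}
\item[$Q_1$:] An inner vertex of degree at most three, or an inner 4-vertex at which each of the two pairs of opposite faces includes a plain 3-face.
\item[$Q_2$:] An inner 5-vertex that has no neighbor in $Z$ and lies on at most one 4-face.
\item[$Q_3$:] An arrow entering an inner 4-vertex.
\item[$Q_4$:] An arrow from a relay whose two 4-faces are consecutive to an inner vertex.
\item[$Q_5$:] An arrow entering a relay $u$ along an edge of a 3-face that is consecutive around $u$ with both 4-faces of $u$.
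\item[$Q_6$:] A 3-face $uvw$ with arrows $v\to u$ and $w\to u$, where $u$ is an inner 5-vertex that has no neighbor in $Z$ and lies on exactly three 4-faces.
\end{itemize}
In the last two configurations, $C=Z=z_1z_2z_3$, an inner 4-vertex $t$ has neighbors $z_1,z_2,b,a$ in this cyclic order, and $tab$ is a plain 3-face. In addition:
\begin{itemize}
\item[$Q_7$:] The vertex $a$ has degree four.
\item[$Q_8$:] Each of $a$ and $b$ is a 5-vertex with exactly one neighbor in $Z$, and both faces containing $ab$ are 3-faces.
\end{itemize}

\begin{theorem}
\label{thm:unavoidable}
Every saturated plane graph contains one of the configurations $Q_1,\dots,Q_8$.
\end{theorem}

\begin{proof}
Suppose that $G$ contains none of them. We begin with two observations.

\begin{claim}
There are at least two inner vertices.
\end{claim}

Suppose that $v$ is the only one. Its degree is at least four, so $C$ is light and has length four or five. If $C$ is a 4-cycle, then at most one of its vertices is in $Z$, and $v$ forms $Q_1$. If $C$ is a 5-cycle, then it is disjoint from $Z$, and $v$ forms $Q_1$ or $Q_2$. This proves the claim.

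\begin{claim}
\label{cl:border}
Every arrow entering an inner vertex runs along an edge of a $3$-face.
\end{claim}

For (A1) this is part of the definition. In (A2), the 4-faces at the relay are not consecutive because $Q_4$ is excluded, so all edges at the relay lie on 3-faces.

\medskip

For $v\in V(H)$, let $q(v)$ be the number of 4-faces inside $C$ that contain $v$. Give $v$ the charge $12-2\deg_H(v)-q(v)$ if it is inner, and $8-2\deg_H(v)-q(v)$ if it lies on $C$. Let $H$ have $n$ vertices and $m$ edges, let $k=|V(C)|$, and let $f_i$ be the number of $i$-faces inside $C$. From $n-m+f_3+f_4=1$ and $3f_3+4f_4=2m-k$ we get $3n-m-k-f_4=3$. The total charge is therefore
\[
12n-4k-4m-4f_4=12 .
\]
We redistribute it by two rules.
\begin{itemize}
\item[R1:] Every inner vertex sends $2$ to each of its neighbors in $Z$.
\item[R2:] Every arrow $v\to u$ carries $1/2$ from $v$ to $u$.
\end{itemize}
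Let $c^*(v)$ be the final charge. At most two arrows enter $v$ in each 4-face, so $v$ receives at most $q(v)$ by R2. For an inner vertex $v$, put $d(v)=\deg(v)+|N(v)\cap Z|$. After R1, its charge is $12-2d(v)-q(v)$.

\medskip
\textbf{Inner vertices with $d(v)\ge6$:} Here $c^*(v)\le 12-2d(v)\le0$. If $c^*(v)=0$, then $d(v)=6$ and exactly $2q(v)$ arrows enter $v$.

\medskip
\textbf{Inner 4-vertices with $d(v)\le5$:} No arrow enters $v$, since $Q_3$ is excluded. Suppose first that $v$ has no neighbor in $Z$. As $Q_1$ is excluded, two opposite faces at $v$ are 4-faces. Each of the $4-q(v)$ incident 3-faces then gives two arrows leaving $v$, so $c^*(v)=0$. Suppose next that $v$ has a neighbor $z\in Z$. The two faces containing $vz$ are 3-faces, and $q(v)\in\{1,2\}$ because $Q_1$ is excluded. The charge after R1 is $2-q(v)$, and two arrows leave $v$ if $q(v)=1$. Again $c^*(v)=0$.

\medskip
\textbf{Inner 5-vertices with $d(v)=5$:} The initial charge is $2-q(v)$, and $q(v)\ge2$ since $Q_2$ is excluded. If $q(v)=2$, then $v$ is a relay and passes on all that it receives. If $q(v)=3$, then Claim \ref{cl:border} and the exclusion of $Q_6$ leave at most one entering arrow for each of the two 3-faces at $v$. If $q(v)\ge4$, then at most two arrows enter $v$ by Claim \ref{cl:border}. In each case $c^*(v)\le0$.

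\medskip
\textbf{Vertices of $C$:} A vertex $v\in V(C)\cap Z$ has $q(v)=0$ and has $\deg_H(v)-2$ inner neighbors, so $c^*(v)=4$. Now let $v\in V(C)\setminus Z$. If $\deg_H(v)=2$, then the face inside $C$ at $v$ contains both neighbors of $v$. This face is not bounded by $C$, and $C$ is induced, so it is a 4-face whose fourth vertex is inner. That contradicts Lemma \ref{lem:2path}(a). Hence $\deg_H(v)\ge3$ and $c^*(v)\le 8-2\deg_H(v)\le2$.

\medskip
The total charge is thus at most twice the weight of $C$. As it equals 12, the cycle $C$ is not light. So $C=Z=z_1z_2z_3$, and every inner vertex has final charge zero.

Let $z_1z_2t$ be the bounded face containing $z_1z_2$. Since $d(t)\le6$, the vertex $t$ has degree four and is not adjacent to $z_3$. No arrow enters $t$, so $q(t)=0$. Let $z_1,z_2,b,a$ be its neighbors in cyclic order. As $Q_7$ is excluded, both $a$ and $b$ have degree at least five. Since $d(a),d(b)\le 6$, both are 5-vertices with exactly one neighbor in $Z$. No arrow leaves $b$, while $2q(a)$ arrows enter $a$, so the edge $ab$ lies on no 4-face. This is $Q_8$, a contradiction.
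\end{proof}

\section{Reducibility}

In the setting of Theorem \ref{thm:chordal}, call a cycle \DEF{forbidden} if it is a hole or a triangle meeting $Z$. A \DEF{partial coloring} colors an induced subgraph containing $Z$, agrees with the given coloring of $Z$, and respects the lists. It is \DEF{good} if no forbidden cycle is monochromatic. A shortest monochromatic cycle through a given vertex is induced, so a good coloring has no monochromatic cycle meeting $Z$. Thus the theorem asserts that $G$ has a good coloring.

No induced cycle has vertices both inside and outside $Z$, so it suffices to prove the theorem when $Z$ bounds the outer face. Throughout this section, $G$ is a counterexample of this kind with as few vertices as possible and, subject to that, as many edges as possible. A configuration is \DEF{reducible} if it does not occur in $G$.

\begin{lemma}
\label{lem:saturated}
The graph $G$ is saturated.
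\end{lemma}

\begin{proof}
Clearly $G\ne Z$. Let $x,y$ be non-adjacent vertices on a common face. Then $G+xy$ has a good coloring, and this coloring makes some forbidden cycle $K$ of $G$ monochromatic. The cycle $K$ is disjoint from $Z$, and $K+xy$ is chordal. Hence:
\begin{itemize}
\item[$(\dagger)$] $x$ and $y$ are opposite vertices of a hole of length four that is disjoint from $Z$.
\end{itemize}
If $G$ were not 2-connected, some face would contain two non-adjacent vertices lying on no common cycle. So $G$ is 2-connected.

Let $F=x_1\dots x_k$ be a facial cycle with $k\ge4$. Suppose that it has a chord $pq$, and take $x$ and $y$ in different components of $F-\{p,q\}$. By planarity they are non-adjacent and have no common neighbor other than $p$ and $q$, contrary to $(\dagger)$. Hence $F$ is induced, and by $(\dagger)$ it is disjoint from $Z$.

Suppose that $k\ge5$. By $(\dagger)$, the vertices $x_2$ and $x_4$ have a common neighbor $t\notin V(F)$. By planarity, every common neighbor of $x_1$ and $x_3$ other than $x_2$ is equal to $t$. As $t$ is adjacent to $x_2$, this contradicts $(\dagger)$ for $x_1$ and $x_3$.
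\end{proof}

From now on we use the notation of Section 2 for $G$.

Let $\phi$ be a good partial coloring in which $v$ is uncolored. A pair $\{p,q\}$ of neighbors of $v$ \DEF{blocks} the color $\alpha$ at $v$ if some forbidden cycle contains the path $pvq$ and has all vertices other than $v$ colored $\alpha$. We can extend $\phi$ to $v$ unless both colors of $L(v)$ are blocked. In particular, both are blocked in every good coloring of $G-v$, and such a coloring exists by minimality. We shall use two facts without further mention.
\begin{itemize}
\item If $pvq$ is a plain 3-face, then $\{p,q\}$ blocks no color. We call such a pair \DEF{closed}.
\item Pairs that block different colors at $v$ are disjoint and do not alternate around $v$. This holds because the corresponding cycles have only $v$ in common.
\end{itemize}

\begin{lemma}
\label{lem:Q1Q2}
Configurations $Q_1$ and $Q_2$ are reducible.
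\end{lemma}

\begin{proof}
In $Q_1$, the two facts above show that at most one color can be blocked. In $Q_2$, let $w_1,\dots,w_5$ be the neighbors of the 5-vertex $v$ in cyclic order, where all consecutive pairs except possibly $\{w_5,w_1\}$ are closed. Two colors can only be blocked by $\{w_5,w_1\}$ and $\{w_2,w_4\}$. We may therefore assume that $v$ lies on a 4-face. Then $H$ has at least seven vertices, so at least two are inner.

By Lemma \ref{lem:2path}(b), the vertices $w_2$ and $w_4$ are non-adjacent, and $w_3$ is their only common neighbor in $G-v$. Take a good coloring of $G-v+w_2w_4$. A single new edge can triangulate only a hole of length four, and then its ends have two common neighbors. So the coloring is good on $G-v$. If $\{w_2,w_4\}$ blocked a color, the corresponding cycle would avoid $w_3$. Replacing $w_2vw_4$ by the new edge would then give a monochromatic hole. Hence the coloring extends to $v$.
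\end{proof}

Each remaining configuration has two inner vertices, so Lemma \ref{lem:2path} is available from now on. We next describe two ways of choosing a coloring. Let $X$ be a non-empty connected set of inner vertices. A pair of non-adjacent vertices of $G-X$ is \DEF{far} (for $X$) if one of them is in $Z$ or if they have no common neighbor in $G-X-Z$.

\begin{lemma}
\label{lem:tools}
{\rm (a)} Let $N$ be a set of far pairs that have a vertex in common and consist of neighbors of $X$. Then $G-X$ has a good coloring in which no pair of $N$ is joined by a monochromatic path.

{\rm (b)} Let $X=\{u,v\}$. Let $p,p'$ be neighbors of $v$ and let $q,q'$ be neighbors of $u$, all four distinct and outside $X$. If $\beta\ne\gamma$, then $G-X$ has a good coloring in which $\{p,p'\}$ does not block $\beta$ at $v$ or $\{q,q'\}$ does not block $\gamma$ at $u$.
\end{lemma}

\begin{proof}
(a) Add the pairs of $N$ to $G-X$ as edges. They can be drawn in the face left by $X$, so the new graph has a good coloring. Suppose that a monochromatic path of $G-X$ joins a pair of $N$, and choose the path and the pair so that the path is shortest. Together they form an induced cycle of the new graph, which must be a triangle disjoint from $Z$. This is impossible for a far pair. It follows also that no monochromatic cycle of $G-X$ has a new edge as a chord, so the coloring is good on $G-X$.

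(b) Add to $G-X$ a vertex $h$ with neighbors $p,p',q,q'$ and with list $\{\beta,\gamma\}$. This graph is obtained from $G$ by contracting $uv$ and deleting edges, so it has a good coloring. Suppose that both pairs block as described. Replace $v$ by $h$ in the first cycle and $u$ by $h$ in the second. Both cycles remain induced, because $p,p'$ have color $\beta$ and $q,q'$ have color $\gamma$. Then both colors are blocked at $h$, a contradiction.
\end{proof}

Consider an arrow $v\to u$ in a 4-face $vusv_1$, where $u$ is inner and the other face containing $vu$ is a 3-face $vuw$. Let $v'$ be the neighbor of $v$ such that $u,w,v'$ are consecutive around $v$. The arrow is \DEF{tight} if it has the following two properties.
\begin{itemize}
\item[(T1)] Whenever a good partial coloring blocks both colors of $v$, one of them is blocked only by $\{w,v'\}$, and every pair blocking the other contains $u$.
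\item[(T2)] If $\deg(v)=5$, then some color of $L(v)$ belongs to neither list of the two neighbors of $v$ other than $u,w,v'$.
\end{itemize}
Every arrow of type (A1) that enters an inner vertex is tight. Indeed, the face $vuw$ or the face opposite to it at $v$ is a plain 3-face, so two colors can only be blocked by $\{v_1,u\}$ and $\{w,v'\}$.

The next three lemmas concern a tight arrow with this notation, and $X=\{u,v\}$. The neighbors of $u$ are denoted in cyclic order by $v,w,x,s$ if $\deg(u)=4$, and by $v,w,x,y,s$ if $\deg(u)=5$.

\begin{lemma}
\label{lem:shift}
{\rm (a)} The only common neighbor of $u$ and $v$ is $w$. If $q$ is a neighbor of $u$ other than $v,w,s$ and $\{v',q\}\not\subseteq Z$, then the pair $\{v',q\}$ is far.

{\rm (b)} Let $\phi$ be a good coloring of $G-v$, and put $\alpha=\phi(u)$ and $\beta=\phi(w)$. Then $L(v)=\{\alpha,\beta\}$, and $\{w,v'\}$ blocks $\beta$ at $v$ by a cycle avoiding $u$. Write $L(u)=\{\alpha,\gamma\}$. Then $u$ has a neighbor $r\notin\{v,w\}$ of color $\alpha$ such that $\gamma$ is blocked at $u$ by a pair that is disjoint from $\{v,r\}$ and does not alternate with it. The corresponding cycle avoids $v$.
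\end{lemma}

\begin{proof}
(a) The first statement follows from Lemma \ref{lem:2path}(b), since $v_1$ is not adjacent to $u$. Apply Lemma \ref{lem:3path} to the path $v'vuq$. It has $w$ on one side and the two vertices $v_1,s$ on the other. So $v'$ and $q$ are non-adjacent. If they are not far, then $v',w\notin Z$ and $w$ is adjacent to $v'$. In that case $\{w,v'\}$ is closed, although by (T1) it blocks a color in every good coloring of $G-v$.

(b) The statements about $v$ follow from (T1). Color $v$ with $\alpha$ and uncolor $u$. By (T1) this is a good coloring of $G-u$, so both colors of $u$ are blocked. A cycle blocking $\alpha$ must contain $v$, since $\phi$ was good. Being induced, it contains the edge $uv$, so its pair has the form $\{v,r\}$. A cycle blocking $\gamma$ avoids $v$, which has color $\alpha$.
\end{proof}

When $\deg(u)=5$, we also note that a good coloring of $G-X$ extends to $G-v$ unless the two colors of $u$ are blocked by $\{s,w\}$ and $\{x,y\}$, or by $\{w,x\}$ and $\{y,s\}$.

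\begin{lemma}
\label{lem:stop}
The vertex $u$ is not a $4$-vertex. If $u$ is a relay, then $uwx$ is a $3$-face.
\end{lemma}

\begin{proof}
Suppose that $\deg(u)=4$. Every good coloring of $G-X$ extends to $G-v$, where $u$ has only three neighbors. In Lemma \ref{lem:shift}(b), the pair blocking $\gamma$ must be $\{w,x\}$. Hence $\gamma=\beta$, and $G-X$ has paths of color $\beta$ from $w$ to both $v'$ and $x$. If $v',x\in Z$, then $w$ is adjacent to both, since faces meeting $Z$ are 3-faces. Then $wv'x$ is a monochromatic forbidden triangle. Otherwise $\{v',x\}$ is far, and we contradict Lemma \ref{lem:tools}(a).

Suppose that $u$ is a relay whose second 4-face lies between $w$ and $x$. The pairs $\{x,y\}$ and $\{y,s\}$ are closed, so every good coloring of $G-X$ extends to $G-v$. The pair blocking $\gamma$ is $\{w,x\}$ or $\{w,y\}$. Thus a monochromatic path of $G-X$ joins $v'$ to $x$ or to $y$. Both $\{v',x\}$ and $\{v',y\}$ are far, which again contradicts Lemma \ref{lem:tools}(a).
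\end{proof}

\begin{lemma}
\label{lem:relay}
If $u$ is a relay and $s$ is inner, then the two $4$-faces at $u$ are not consecutive, and the arrow $u\to s$ is tight.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stop}, the pair $\{w,x\}$ is closed. By Lemma \ref{lem:shift}(b), the lists of $u$ and $v$ intersect. If they are equal, then $\beta=\gamma$ in every application of that lemma. If they differ, then $\alpha,\beta,\gamma$ are three distinct colors determined by the lists.

\medskip
\textbf{Case 1: The second 4-face at $u$ lies between $y$ and $s$.} We derive a contradiction. The pair $\{x,y\}$ is closed, so every good coloring of $G-X$ extends to $G-v$. By Lemma \ref{lem:shift}(b), the pair $\{w,v'\}$ blocks $\beta$ at $v$, and either
\begin{itemize}
\item[(i)] $\{w,y\}$ blocks $\gamma$ at $u$, or
\item[(ii)] $\{y,s\}$ blocks $\gamma$ at $u$, and $x$ has color $\alpha$.
\end{itemize}
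If $L(u)\ne L(v)$, then (i) is impossible, and Lemma \ref{lem:tools}(b) gives a coloring for which (ii) fails as well. So $L(u)=L(v)$.

By Lemma \ref{lem:2path}(b), the vertices $w$ and $y$ are non-adjacent, and $x$ is their only common neighbor in $G-X$. Apply Lemma \ref{lem:3path} to $v'vus$, which has $v_1$ on one side and $w,x,y$ on the other. It shows that $s$ and $v'$ are non-adjacent. As $s$ is inner, all its neighbors are in $H$. So if $v'\notin Z$, then $s$ and $v'$ have no common neighbor in $G-X-Z$ except possibly $v_1$.

Take a good coloring of the plane graph $G'=G-X+wy+sv'$. A monochromatic forbidden cycle of $G-X$ would be a hole disjoint from $Z$ that is triangulated by the new edges. These edges are disjoint, so the hole would have length four, and the ends of one new edge would have two common neighbors outside $Z$. We have excluded this, so the coloring is good on $G-X$.

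In case (i), the blocking cycle avoids $x$ and $s$. Replacing $wuy$ by the edge $wy$ gives a monochromatic hole of $G'$. In case (ii), the two blocking cycles and the edge $sv'$ give a walk of color $\beta$ from $w$ to $y$ in $G'-wy$. Then $wy$ lies on a cycle of color $\beta$, and hence on a triangle of color $\beta$. But the third vertex of this triangle is $x$, which has color $\alpha$.

\medskip
\textbf{Case 2: The second 4-face at $u$ is $uxpy$.} Now $\{y,s\}$ is closed. By Lemma \ref{lem:shift}(b) and the remark after it, every good coloring of $G-X$ satisfies one of the following.
\begin{itemize}
\item[(i)] The two colors of $u$ are blocked by $\{s,w\}$ and $\{x,y\}$.
\item[(ii)] The vertex $s$ has color $\alpha$, the pair $\{w,v'\}$ blocks $\beta$ at $v$, and $\{x,y\}$ or $\{w,y\}$ blocks $\gamma$ at $u$.
\end{itemize}
If $L(u)=L(v)$, then in both cases a monochromatic path joins $w$ to $s$ or to $y$; here we use that $w$ is adjacent to $x$. The pairs $\{w,s\}$ and $\{w,y\}$ are far by Lemma \ref{lem:2path}(b), contrary to Lemma \ref{lem:tools}(a).

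Hence $\beta\ne\gamma$, and the pair blocking $\gamma$ in (ii) is $\{x,y\}$. A good coloring of $G-v$ exists and satisfies (ii), so
\[
\alpha\in L(s),\qquad \beta\in L(w),\qquad \gamma\in L(x).
\]
By Lemma \ref{lem:tools}(b), some good coloring of $G-X$ violates (ii) and therefore satisfies (i). In this coloring, $s$ and $w$ share one color of $L(u)$, while $x$ and $y$ share the other.

\medskip
\textbf{Subcase (a): $s$ and $w$ have color $\alpha$.} Then $L(w)=L(v)=\{\alpha,\beta\}$, so $\gamma$ is in neither list. This is (T2) for $u\to s$. Suppose that both colors of $u$ are blocked in some good partial coloring. A pair blocking $\gamma$ is $\{x,y\}$ or $\{x,s\}$. The latter would leave only the closed pair $\{v,w\}$ to block $\alpha$. So $\gamma$ is blocked only by $\{x,y\}$, and every pair blocking $\alpha$ contains $s$. This is (T1), and $u\to s$ is tight.

\medskip
\textbf{Subcase (b): $s$ and $w$ have color $\gamma$.} Then $L(s)=L(x)=\{\alpha,\gamma\}$. In both (i) and (ii), the vertices $s$ and $x$ have different colors. We obtain a contradiction by finding a good coloring of $G-X$ in which their colors agree.

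By Lemma \ref{lem:2path}(b), the distance between $s$ and $x$ in $G-X$ is at least three. We claim that $sypx$ is the only path $sbb'x$ in $G-X-Z$. Since $s$ is inner, $b\in V(H)$. Suppose first that $b'\in V(H)$. The cycle $usbb'x$ is light, and it misses a vertex of $C$ because $b$ and $x$ are non-adjacent. By Lemma \ref{lem:empty}, the vertex $v$ is outside this cycle. The face $uxpy$ is therefore inside it, which forces $b=y$ and $b'=p$. If $b'\notin V(H)$, then $b,x\in V(C)$, and by $(*)$ we can replace $b'$ by a vertex of $C-Z$. The previous argument gives $b=y$. Then $u$ has the non-adjacent neighbors $x,y$ on $C$, contrary to Lemma \ref{lem:2path}(a). This proves the claim.

Identify $s$ and $x$ in $G-X$. The result is a simple plane graph $G'$, so it has a good coloring. Consider the corresponding coloring of $G-X$, and suppose that a forbidden cycle $K$ is monochromatic. The image of $K$ in $G'$ is a cycle or a union of two cycles, so $K$ is disjoint from $Z$. Thus $K$ is a hole, and it contains $s$ or $x$.

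If $K$ contains both, then its two paths from $s$ to $x$ become induced cycles of $G'$. Both have length three, contrary to the claim. Suppose that $K$ contains only $s$, say $K=sk_1\dots k_m$ with $m\ge3$. Since the color class is chordal in $G'$, the identified vertex is adjacent to every $k_i$. Then $sk_1k_2x$ and $sk_mk_{m-1}x$ are distinct paths, again contrary to the claim. The case when $K$ contains only $x$ is symmetric.
\end{proof}

\begin{lemma}
\label{lem:Q3Q5}
Every arrow entering an inner vertex is tight, and configurations $Q_3$, $Q_4$ and $Q_5$ are reducible.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem:relay} by induction along each chain of arrows. Lemma \ref{lem:stop} then excludes $Q_3$ and $Q_5$, and Lemma \ref{lem:relay} excludes $Q_4$.
\end{proof}

\begin{lemma}
\label{lem:Q6}
Configuration $Q_6$ is reducible.
\end{lemma}

\begin{proof}
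Let $v,w,x,y,s$ be the neighbors of $u$ in cyclic order. The faces between $s$ and $v$ and between $w$ and $x$ are 4-faces. By the symmetry between $v$ and $w$, we may assume that $uys$ is a 3-face. Let $w'$ be the neighbor of $w$ such that $u,v,w'$ are consecutive around $w$. Put $R=N(w)\setminus\{u,v,w'\}$ and $X=\{u,v,w\}$.

For $r\in R$, the path $suwr$ has $x,y$ on one side. On the other side it has $v$, which is not adjacent to $s$. Lemma \ref{lem:3path} shows that $\{s,r\}$ is far. By Lemma \ref{lem:tools}(a), there is a good coloring of $G-X$ with no monochromatic path from $s$ to $R$.

Extend it to $u$, which has only three colored neighbors, using some color $\alpha$. As $w$ is uncolored, (T1) for $v\to u$ lets us extend it further to $v$. Both colors of $w$ are now blocked. By (T1) for $w\to u$, the color $\alpha$ belongs to $L(w)$ and is blocked at $w$ by a pair $\{u,r\}$ with $r\in R$. Let $K$ be the corresponding cycle. It is induced, so it avoids $v$.

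Let $\gamma$ be the other color of $u$. If we could have used $\gamma$ instead of $\alpha$, then both colors of $L(w)$ would appear on $R$. This is impossible, since either $|R|=1$ or (T2) applies to $w\to u$. So the coloring of $G-X$ blocks $\gamma$ at $u$, by $\{x,y\}$ or by $\{x,s\}$. In the second case $K$ contains $wuy$ and crosses the cycle blocking $\gamma$ at $u$, although the two cycles have no other common vertex. In the first case $K$ contains $wus$, so it contains a monochromatic path from $s$ to $r$ in $G-X$. Both outcomes are contradictions.
\end{proof}

\begin{lemma}
\label{lem:Q7Q8}
Configurations $Q_7$ and $Q_8$ are reducible.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the colors of $z_1$ and $z_2$, and put $X=\{t,a\}$. The pair $\{a,b\}$ is closed at $t$. Hence, in every good coloring of $G-t$, the colors of $t$ are blocked by $\{z_1,a\}$ and $\{z_2,b\}$. So $L(t)=\{\alpha,\beta\}$, the vertex $a$ has color $\alpha$, and $b$ has color $\beta$. Write $L(a)=\{\alpha,\gamma\}$. Coloring $t$ with $\alpha$ and uncoloring $a$ gives a good coloring of $G-a$. Thus $\gamma$ is blocked at $a$ by a cycle avoiding $t$ and $z_1$.

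In $Q_7$, let $z_1,t,b,x$ be the neighbors of $a$. Every good coloring of $G-X$ extends to $G-t$, and then $\{b,x\}$ blocks $\gamma$. So a monochromatic path of $G-X$ joins $z_2$ to $x$. By Lemma \ref{lem:2path}(b), $x\ne z_2$. If $x=z_3$, then $bz_2z_3$ is a monochromatic triangle. Otherwise $\{z_2,x\}$ is far by Lemma \ref{lem:3path}(a) applied to $z_2tax$, and we contradict Lemma \ref{lem:tools}(a).

In $Q_8$, let $z_1,t,b,x,y$ be the neighbors of $a$ in cyclic order. The pair $\{b,x\}$ is closed. Hence every good coloring of $G-X$ satisfies one of the following.
\begin{itemize}
\item[(i)] The two colors of $a$ are blocked by $\{z_1,b\}$ and $\{x,y\}$.
\item[(ii)] The vertex $b$ has color $\beta$, and $\{x,y\}$ or $\{b,y\}$ blocks $\gamma$ at $a$.
\end{itemize}
Suppose that $L(a)=L(t)$, so that $\gamma=\beta$. If $axy$ is a 3-face, then (ii) holds with the pair $\{b,y\}$, and a monochromatic path joins $z_2$ to $y$. The pair $\{z_2,y\}$ is far by Lemma \ref{lem:3path}(a). If $axy$ is not a 3-face, then $\{b,z_1\}$ and $\{b,y\}$ are far by Lemma \ref{lem:2path}(b), and one of these pairs is joined by a monochromatic path. Either way we contradict Lemma \ref{lem:tools}(a).

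Thus $L(a)\ne L(t)$, and by symmetry $L(b)\ne L(t)$. It follows that $\gamma\ne\beta$ and $\alpha\notin L(b)$. Then (i) is impossible. So every good coloring of $G-X$ has $\{z_2,b\}$ blocking $\beta$ at $t$ and $\{x,y\}$ blocking $\gamma$ at $a$. This contradicts Lemma \ref{lem:tools}(b).
\end{proof}

The theorems of the introduction now follow.

\begin{proof}[Proof of Theorem \ref{thm:chordal}]
A minimum counterexample is saturated by Lemma \ref{lem:saturated}, so it contains one of $Q_1,\dots,Q_8$ by Theorem \ref{thm:unavoidable}. Lemmas \ref{lem:Q1Q2}, \ref{lem:Q3Q5}, \ref{lem:Q6} and \ref{lem:Q7Q8} exclude all of them.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:three}]
Theorem \ref{thm:main} is the case $Z=\emptyset$ of Theorem \ref{thm:three}. To prove the latter, add isolated vertices to $D$ and to $Z$, if needed, so that $|Z|=3$ and the hypothesis on $Z$ still holds. Add the missing edges within $Z$ to the underlying graph of $D$. This gives a planar graph $G$ in which $Z$ is a triangle. Color $Z$ from its lists with at least two colors, and extend this coloring by Theorem \ref{thm:chordal}.

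Suppose that $D$ has a monochromatic directed cycle, and let $K$ be a shortest one. Then $K$ avoids $Z$, so its length is at least four. Hence $K$ has a chord in $G$, and this chord is an arc of $D$. Whatever its direction, it forms a shorter monochromatic directed cycle with a part of $K$, a contradiction.
\end{proof}

\section{Concluding remarks}

Digirth three is now the only open case of the question of Bensmail, Harutyunyan and Le, as it is of Conjecture \ref{conj:planar}. The conjecture has been checked for digraphs with at most 26 vertices by Knauer and Valicov \cite{KV}.

Theorem \ref{thm:chordal} cannot be extended far enough to settle either problem. Forbidding all monochromatic triangles together with all monochromatic holes would partition every planar graph into two induced forests. This fails for the dual of Tutte's non-Hamiltonian cubic graph \cite{Tutte}. A full solution must therefore use the orientation of the longer cycles. Nor can the precolored triangle be replaced by a 4-cycle. If the rim of a wheel is colored $1,1,2,2$ and the hub has the list $\{1,2\}$, then every extension has a monochromatic triangle meeting the rim.

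We propose the following as the next case to consider.

\begin{conjecture}
Every oriented planar graph whose directed triangles are pairwise vertex-disjoint is $2$-choosable.
\end{conjecture}

It would also be of interest to know whether the theorem of Thomassen from \cite{T1995} holds for lists, that is, whether every planar graph can be colored from lists of size two so that all monochromatic cycles are triangles.

\end{document}
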